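\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.4in,bottom=1.4in,left=1.2in,right=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\hM}{\widehat{M}}

\begin{document}
\title{Kernels, Functors and Correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kolmogorov decomposition theorem of Barik, Muhly and Solel for completely positive kernels fibred over the normal representations of a $W^*$-algebra. We carry out Stinespring's construction at all representations at once, before a faithful one is chosen. The reproducing kernel correspondence is then the space of all bounded operators between two Hilbert spaces, and the Kolmogorov factor is multiplication by a single operator.
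\end{abstract}

\maketitle

\section{Introduction}

In \cite[Theorem 3.1]{BMV}, Ball, Marx and Vinnikov showed that three properties of a noncommutative kernel are equivalent: it is completely positive, it is a reproducing kernel, and it has a Kolmogorov decomposition. Their kernels are graded by the positive integers. Barik, Muhly and Solel \cite[Theorem 3.1]{BMS} recently proved the corresponding theorem for kernels graded by the normal representations of a $W^*$-algebra $M$, with $W^*$-correspondences in place of Hilbert spaces. Our purpose is to give a simpler proof of that theorem, in both its global and its matricial form.

The only earlier proof known to us, the one in \cite{BMS}, follows the plan of \cite{BMV}. It fixes a faithful representation $\rho$ at the start and completes a module of functions to a self-dual correspondence $E(K)$. The Kolmogorov factor $H(\fz)$ is then defined as an evaluation map on a tensor product, and this is where most of the work lies. To bound $H(\fz)$ one takes the polar decomposition of a row of intertwiners and makes a chain of module norm estimates. The adjoint of $H(\fz)$ is found as an infinite series, supplied by the comparison theory of projections, and the factorization is checked by summing that series.

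These steps disappear if $\rho$ is chosen last. One inequality produces a Hilbert space $L_\sigma$ for \emph{every} representation $\sigma$, a $*$-functor $F$ acting between these spaces, and operators $V_\fz$ such that
\[
K(\fz,\fw)(P)=V_\fz^*F(P)V_\fw .
\]
The objects in the theorem can then be written down:
\[
E(K)=B(H_\rho,L_\rho),\qquad
\cI(\rho,\sigma)\otimes E(K)=B(H_\rho,L_\sigma),\qquad
H(\fz)y=V_\fz^*y .
\]
No module of functions has to be completed, and $H(\fz)$ is visibly bounded and adjointable. The reproducing property and the factorization each take one line.

The ingredients are classical, and our contribution is the way they are combined. The construction of $F$ is Stinespring's \cite{Sti}. It has been adapted to kernels over a fixed algebra in \cite{BBLS} and \cite[Theorem 3.6]{BBFH}, and to categories in \cite[Theorem 4.28]{JP} and \cite[Theorem 5.16]{KSS}. The last of these, due to Kojin, Saigo and Seto, dilates a positive definite map on a dagger category with finitely many objects to a functor into pre-Hilbert modules. The device of collapsing a finite sum to one point by a direct sum comes from \cite[Section 2.4]{BMV}. That a normal $*$-functor is determined by its value at a faithful representation is the idea behind Rieffel's Eilenberg--Watts theorem \cite{Rie}, and the treatment of self-dual modules as spaces of operators follows \cite{Rie} and \cite{Ske}. None of these results is assumed here. We use only basic facts about normal functionals and the standard description of the tensor product that occurs in the statement.

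Section \ref{sec:setting} contains the definitions and two elementary lemmas. The theorem is proved in Section \ref{sec:kolmogorov}.

\section{The Setting}\label{sec:setting}

\subsection{Intertwiner spaces}

Let $M\neq 0$ be a $W^*$-algebra with separable predual. As in \cite{BMS}, $\hM$ is the set of its normal unital representations $\sigma$ on separable Hilbert spaces $H_\sigma$, with the usual identifications that make it closed under finite direct sums. Put
\[
\cI(\sigma,\tau)=\{P\in B(H_\sigma,H_\tau): P\sigma(a)=\tau(a)P \text{ for all } a\in M\},
\]
so that $\cI(\sigma,\sigma)=\sigma(M)'$. A linear map is \emph{normal} if it is weak-$*$ continuous, and $B_*(\cdot,\cdot)$ denotes a space of bounded normal maps. Inner products are linear in the second variable.

Faithfulness will be used only through the next lemma, a form of which appears in \cite[Lemma 2.1]{BMS}. We prove it by the textbook argument for the structure of normal homomorphisms \cite[I.4]{Dix}.

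\begin{lemma}\label{lem:unit}
If $\rho,\sigma\in\hM$ and $\ker\rho\subseteq\ker\sigma$, then there are $A_i\in\cI(\sigma,\rho)$ with $\sum_iA_i^*A_i=I$ in the weak-$*$ topology.
\end{lemma}

\begin{proof}
Since $\sigma$ is a direct sum of cyclic representations, we may assume that it has a cyclic vector $h$. The map $\rho(a)\mapsto\langle h,\sigma(a)h\rangle$ is a well defined normal positive functional on the von Neumann algebra $\rho(M)\cong M/\ker\rho$. Every such functional has the form $\sum_i\langle\xi_i,\cdot\,\xi_i\rangle$ with $\xi_i\in H_\rho$ \cite[Theorem 7.1.12]{KR}. Thus $\|\sigma(a)h\|^2=\sum_i\|\rho(a)\xi_i\|^2$, and $A_i\sigma(a)h=\rho(a)\xi_i$ defines the required intertwiners.
\end{proof}

\subsection{Correspondences}

A right Hilbert module over a $W^*$-algebra $N$ is \emph{self-dual} if every bounded module map from it to $N$ has the form $\langle x,\cdot\rangle$. It is an $N_1$-$N$ \emph{$W^*$-correspondence} if, in addition, $N_1$ acts on it through a normal unital $*$-representation by adjointable operators. The \emph{self-dual completion} of a pre-Hilbert $N$-module $Y$ is the self-dual module that contains $Y$ and in which $Y^\perp=0$. It is unique up to a unitary fixing $Y$; see \cite[Section 3]{Pas} and \cite[Section 6]{Rie}.

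Let $\cX$ be a $\rho(M)'$-$B(H_\rho)$ $W^*$-correspondence. By definition, $\cI(\rho,\sigma)\otimes_{\rho(M)'}\cX$ is the self-dual completion of the algebraic tensor product, modulo null vectors, for the inner product
\[
\langle B\otimes x,B'\otimes x'\rangle=\langle x,(B^*B')\cdot x'\rangle .
\]
For $P\in\cI(\tau,\sigma)$, $P\otimes I$ is the unique adjointable operator that sends $B\otimes x$ to $PB\otimes x$. Its adjoint is $P^*\otimes I$.

The only self-dual modules we shall construct are the following well known ones.

\begin{lemma}\label{lem:module}
Let $G\ne0$ and $L$ be Hilbert spaces. With $\langle x,y\rangle=x^*y$, the $B(G)$-module $B(G,L)$ is self-dual. It is the self-dual completion of every submodule $Y$ for which $YG$ is total in $L$.
\end{lemma}

\begin{proof}
Fix a unit vector $e\in G$ and write $\xi e^*$ for the operator $g\mapsto\langle e,g\rangle\xi$. Given a bounded module map $\phi:B(G,L)\to B(G)$, define $T\in B(L,G)$ by $T\xi=\phi(\xi e^*)e$. Then $\phi(y)g=\phi(y\cdot ge^*)e=Tyg$, so $\phi=\langle T^*,\cdot\rangle$. For the second assertion, if $x\perp Y$ then $x^*$ vanishes on $YG$, so $x=0$.
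\end{proof}

\subsection{Matricial families and kernels}

Fix a $W^*$-correspondence $E$ over $M$, with left action $\varphi$, and let $\widehat\sigma$ be the representation $a\mapsto\varphi(a)\otimes I$ on $E\otimes_MH_\sigma$. A \emph{matricial family} $\cU$ consists of sets $\cU(\sigma)\subseteq\cI(\widehat\sigma,\sigma)$ such that $\fz\oplus\fw\in\cU(\sigma\oplus\tau)$ whenever $\fz\in\cU(\sigma)$ and $\fw\in\cU(\tau)$. We also write $\cU$ for the disjoint union of these sets. From now on
\[
\fz\in\cU(\sigma),\qquad \fz'\in\cU(\sigma'),\qquad \fw\in\cU(\tau),\qquad \fw'\in\cU(\tau').
\]

The theorem has a global and a matricial version, and words in square brackets refer to the latter. One term lets us treat them together. In the matricial version, an \emph{arrow} $S:\fz\to\fz'$ is any $S\in\cI(\sigma,\sigma')$ with $S\fz=\fz'(I_E\otimes S)$. In the global version, the arrows are only the coordinate inclusions $\iota_k:\fz_k\to\fz_1\oplus\dots\oplus\fz_n$, $n\geq1$. These include the identities, and they are arrows in the matricial sense as well.

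\begin{definition}\label{def:kernel}
A \emph{graded kernel} $K$ on $\cU$ assigns to each pair $(\fz,\fw)$ a map $K(\fz,\fw)\in B_*(\cI(\tau,\sigma),B(H_\tau,H_\sigma))$. It is \emph{global} [\emph{matricial}] if
\begin{equation}\label{eq:Karrow}
K(\fz',\fw')(SPT^*)=S\,K(\fz,\fw)(P)\,T^*
\end{equation}
for all arrows $S:\fz\to\fz'$ and $T:\fw\to\fw'$ and all $P\in\cI(\tau,\sigma)$. It is a [\emph{matricial}] \emph{cp kernel} if, in addition, every $K(\fz,\fz)$ is a positive map.
\end{definition}

A block matrix $[P_{ij}]$ equals $\sum\iota_iP_{ij}\iota_j^*$. So in the global version \eqref{eq:Karrow} is equivalent to the direct sum condition of \cite{BMS},
\begin{equation}\label{eq:blocks}
K\Big(\bigoplus_i\fz_i,\bigoplus_j\fw_j\Big)\big([P_{ij}]\big)=\big[K(\fz_i,\fw_j)(P_{ij})\big].
\end{equation}

Given $\rho\in\hM$, let $\cB(\sigma)=B_*(\cI(\rho,\sigma),B(H_\rho,H_\sigma))$. Two kinds of functions on $\cU$ occur in the theorem. The first are functions $f:\cU\to\cB$, meaning that $f(\fz)\in\cB(\sigma)$. The second are functions $H$ whose values are adjointable operators
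\begin{equation}\label{eq:Htype}
H(\fz):\cI(\rho,\sigma)\otimes_{\rho(M)'}\cX\longrightarrow B(H_\rho,H_\sigma).
\end{equation}
They are called \emph{global} [\emph{matricial}] if, respectively,
\begin{equation}\label{eq:farrow}
f(\fz')(SB)=Sf(\fz)(B),\qquad H(\fz')(S\otimes I)=SH(\fz)
\end{equation}
for all arrows $S:\fz\to\fz'$ and all $B\in\cI(\rho,\sigma)$. Since $\sum_k\iota_k\iota_k^*=I$, the global version again says exactly that direct sums are respected. Finally, the \emph{kernel elements} of a graded kernel $K$ are the functions
\[
K_{(\fw,A,C)}(\fz)(B)=K(\fz,\fw)(BA)\,C,\qquad A\in\cI(\tau,\rho),\ C\in B(H_\rho,H_\tau).
\]

\section{The Kolmogorov correspondence}\label{sec:kolmogorov}

We begin with the construction, in which no representation is singled out.

\begin{proposition}\label{prop:dilation}
Let $K$ be a \textup{[}matricial\textup{]} cp kernel. There are Hilbert spaces $L_\sigma$, operators $V_\fz\in B(H_\sigma,L_\sigma)$, and normal linear maps $F:\cI(\tau,\sigma)\to B(L_\tau,L_\sigma)$ that preserve products, adjoints and identities, such that
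\begin{enumerate}
\item[(i)] $K(\fz,\fw)(P)=V_\fz^*F(P)V_\fw$ for all $P\in\cI(\tau,\sigma)$;
\item[(ii)] the vectors $F(A)V_\fw h$, with $\tau\in\hM$, $\fw\in\cU(\tau)$, $A\in\cI(\tau,\sigma)$ and $h\in H_\tau$, are total in $L_\sigma$;
\item[(iii)] $V_{\fz'}^*F(S)=SV_\fz^*$ for every arrow $S:\fz\to\fz'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L^0_\sigma$ be the algebraic direct sum, over all $\tau$ and all $\fw\in\cU(\tau)$, of the algebraic tensor products $\cI(\tau,\sigma)\odot H_\tau$. Write $[\fw,A,h]$ for $A\otimes h$ in the summand indexed by $\fw$. Define a sesquilinear form and linear maps by
\[
\big\langle[\fw,A,h],[\fw',A',h']\big\rangle=\big\langle h,K(\fw,\fw')(A^*A')h'\big\rangle,
\qquad F(P)[\fw,A,h]=[\fw,PA,h].
\]
Then $F$ is linear, preserves products and identities, and satisfies $\langle F(P)\xi,\eta\rangle=\langle\xi,F(P^*)\eta\rangle$.

Given $\xi=\sum_{i=1}^n[\fw_i,A_i,h_i]$, let $\fw=\bigoplus_i\fw_i$, let $A$ be the row $(A_i)$, and let $h$ be the column $(h_i)$. By \eqref{eq:blocks},
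\[
\langle F(P)\xi,F(P)\xi\rangle=\big\langle h,K(\fw,\fw)(A^*P^*PA)h\big\rangle .
\]
Since $0\le A^*P^*PA\le\|P\|^2A^*A$ and $K(\fw,\fw)$ is positive, we obtain
\[
0\le\langle F(P)\xi,F(P)\xi\rangle\le\|P\|^2\langle\xi,\xi\rangle .
\]
So the form is positive (take $P=I$), and $F(P)$ passes to the Hausdorff completions $L_\sigma$ with $\|F(P)\|\le\|P\|$. The matrix coefficients of $F$ between generators are the normal functionals $P\mapsto\langle h,K(\fw,\fw')(A^*PA')h'\rangle$. The generators are total, $F$ is contractive, and norm limits of normal functionals are normal. Hence $F$ is normal.

Put $V_\fz h=[\fz,I,h]$. This operator is bounded because $\|V_\fz h\|^2=\langle h,K(\fz,\fz)(I)h\rangle$. As $F(A)V_\fw h=[\fw,A,h]$, both (i) and (ii) hold by definition. For an arrow $S$, (i) and \eqref{eq:Karrow} give
\[
V_{\fz'}^*F(S)F(A)V_\fw=K(\fz',\fw)(SA)=SK(\fz,\fw)(A)=SV_\fz^*F(A)V_\fw ,
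\]
and (iii) follows from (ii).
\end{proof}

We can now prove \cite[Theorem 3.1]{BMS}.

\begin{theorem}[Barik, Muhly and Solel]\label{thm:main}
Let $K$ be a graded kernel on a matricial family $\cU$, and let $\rho\in\hM$ be any faithful representation. The following are equivalent.
\begin{enumerate}
\item[(1)] $K$ is a \textup{[}matricial\textup{]} cp kernel.
\item[(2)] There is a $\rho(M)'$-$B(H_\rho)$ $W^*$-correspondence $E(K)$, consisting of global \textup{[}matricial\textup{]} functions $f:\cU\to\cB$, such that
\begin{enumerate}
\item[(a)] every kernel element $K_{(\fw,A,C)}$ belongs to $E(K)$;
\item[(b)] $\langle K_{(\fw,A,C)},f\rangle=C^*f(\fw)(A^*)$ for all $f\in E(K)$;
\item[(c)] $(D\cdot f\cdot R)(\fz)(B)=f(\fz)(BD)R$ for $D\in\rho(M)'$ and $R\in B(H_\rho)$.
\end{enumerate}
\item[(3)] There are a $\rho(M)'$-$B(H_\rho)$ $W^*$-correspondence $\cX$ and a global \textup{[}matricial\textup{]} function $H$, with bounded adjointable values as in \eqref{eq:Htype}, such that
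\begin{equation}\label{eq:kolmogorov}
H(\fz)(P\otimes I)H(\fw)^*(C)=K(\fz,\fw)(P)\,C
\end{equation}
for all $P\in\cI(\tau,\sigma)$ and $C\in B(H_\rho,H_\tau)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and take $L_\sigma$, $F$ and $V_\fz$ from Proposition \ref{prop:dilation}. Let
\[
\cX=B(H_\rho,L_\rho),\qquad D\cdot x=F(D)x\quad(D\in\rho(M)').
\]
This is a $W^*$-correspondence by Lemma \ref{lem:module} and the normality of $F$. It will serve for both (2) and (3).

\smallskip
(1)$\Rightarrow$(2). For $x\in\cX$ put
\[
f_x(\fz)(B)=V_\fz^*F(B)x .
\]
This is normal in $B$, and $f_x$ is global [matricial] by (iii). By (i), $f_{F(A)V_\fw C}=K_{(\fw,A,C)}$. Moreover,
\[
\langle F(A)V_\fw C,x\rangle=C^*V_\fw^*F(A^*)x=C^*f_x(\fw)(A^*).
\]
If $f_x=0$, this identity and (ii) force $x=0$. So we may transfer the structure of $\cX$ to $E(K)=\{f_x:x\in\cX\}$, and the last two identities become (a) and (b). Condition (c) is the identity $V_\fz^*F(B)F(D)xR=V_\fz^*F(BD)xR$.

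\smallskip
(1)$\Rightarrow$(3). The module map $B\otimes x\mapsto F(B)x$ into $B(H_\rho,L_\sigma)$ preserves inner products, because $(F(B)x)^*F(B')x'=x^*F(B^*B')x'$. With $A_i$ as in Lemma \ref{lem:unit}, normality gives $\sum_iF(A_i^*)F(A_i)=I$ on $L_\sigma$. So the subspaces $F(A_i^*)L_\rho=F(A_i^*)\cX H_\rho$ together are total in $L_\sigma$. By Lemma \ref{lem:module}, our map therefore identifies
\begin{equation}\label{eq:tensor}
\cI(\rho,\sigma)\otimes_{\rho(M)'}\cX=B(H_\rho,L_\sigma).
\end{equation}
Under this identification $P\otimes I$ is left multiplication by $F(P)$, since the two agree on elementary tensors. Let $H(\fz)$ be left multiplication by $V_\fz^*$. Its adjoint is left multiplication by $V_\fz$. Now \eqref{eq:kolmogorov} is (i), and the condition on $H$ in \eqref{eq:farrow} is (iii).

\smallskip
(3)$\Rightarrow$(1). For $P\in\sigma(M)'$ and $C\in B(H_\rho,H_\sigma)$, put $u=(P\otimes I)H(\fz)^*C$. Then $C^*K(\fz,\fz)(P^*P)C=\langle u,u\rangle\ge0$, so $K(\fz,\fz)$ is positive. For arrows $S$ and $T$, condition \eqref{eq:farrow} and its adjoint give
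\[
H(\fz')(SPT^*\otimes I)H(\fw')^*=SH(\fz)(P\otimes I)H(\fw)^*T^*,
\]
which is \eqref{eq:Karrow}.

\smallskip
(2)$\Rightarrow$(1). By (a) and (b),
\[
\langle K_{(\fz,B^*,C')},K_{(\fw,A,C)}\rangle=C'^*K(\fz,\fw)(BA)C .
\]
The inner product is positive and hermitian, and the kernel elements satisfy \eqref{eq:farrow}. Hence $K(\fw,\fw)(A^*A)\ge0$ for $A\in\cI(\tau,\rho)$, and the identities
\begin{equation}\label{eq:two}
K(\fz,\fw)(P)^*=K(\fw,\fz)(P^*),\qquad K(\fz',\fw)(SP)=SK(\fz,\fw)(P)
\end{equation}
hold for every arrow $S:\fz\to\fz'$ when $P=BA$ with $A\in\cI(\tau,\rho)$ and $B\in\cI(\rho,\sigma)$. Apply Lemma \ref{lem:unit} to $\tau$. Every $P\in\cI(\tau,\sigma)$ equals $\sum_i(PA_i^*)A_i$, and every positive $Q\in\tau(M)'$ equals $\sum_i(A_iQ^{1/2})^*(A_iQ^{1/2})$. By normality, \eqref{eq:two} holds for all $P$, and $K(\fw,\fw)$ is positive. The first identity in \eqref{eq:two} transfers the second to the other variable, and this gives \eqref{eq:Karrow}.
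\end{proof}

\begin{remarks}
\leavevmode
\begin{enumerate}
\item The objects constructed here are those of \cite{BMS}. By (b), the span of the kernel elements has zero orthogonal complement, so $E(K)$ is its self-dual completion. Also $H(\fz)(B\otimes x)=f_x(\fz)(B)$, so $H(\fz)$ is the evaluation map.

\item The proof uses $E$ only to name the arrows, and it does not use separability. It applies unchanged if $\hM$ is replaced by any set of normal unital representations that is closed under finite direct sums, provided $\rho\neq0$ belongs to the set and $\ker\rho\subseteq\ker\sigma$ for all its members $\sigma$. This covers the extension to subcategories in \cite[Remark 3.2]{BMS}.

\item The spaces $L_\sigma$ do not depend on $\rho$. If $\pi$ is a second faithful representation, then \eqref{eq:tensor}, and Lemma \ref{lem:module} applied to $x\otimes R\mapsto xR$, give
\[
\cI(\rho,\pi)\otimes_{\rho(M)'}B(H_\rho,L_\rho)\cong B(H_\rho,L_\pi)\cong B(H_\pi,L_\pi)\otimes_{B(H_\pi)}B(H_\rho,H_\pi).
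\]
This is the isomorphism behind the Morita equivalence in \cite[Proposition 3.5]{BMS}.
\end{enumerate}
\end{remarks}

One point of wording deserves comment. Condition (3) in \cite{BMS} first calls $H$ matricial without brackets, and then specifies that $H$ is matricial if $K$ is. We have followed the second formulation. The first cannot be meant literally in the global version, because a matricial $H$ makes $K$ matricial, and a cp kernel need not be matricial.

\begin{example}
Let $M=E=\mathbb{C}$, let $\cU(\sigma)$ be the open unit ball of $B(H_\sigma)$, and let $K(\fz,\fw)(P)=\fz^*P\fw$. This is a global cp kernel. If it were matricial, then \eqref{eq:Karrow} with $\fz'=S=\fz$, $\fw'=\fw=\frac12I$ and $P=T=I$ would give $\fz^*\fz=\fz\fz^*$ for every strict contraction $\fz$.
\end{example}

\end{document}
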